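\documentclass[aps,prd,preprint,tightenlines,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Stable Two-Brane Worlds From Brane Matter Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which static, horizon-free, five-dimensional $S^1/Z_2$
orbifolds with homogeneous and isotropic branes can be stabilized by brane
matter, when the bulk contains only a negative cosmological constant. The
matter may be any barotropic fluid or isotropic solid with $\rho+p>0$ and
causal sound speeds. The branes must be three-spheres, and two explicit
inequalities on their radii are then necessary and sufficient. Whenever
these hold, a solid on one brane and a massless scalar on the other give a
solution that is stable under all linear perturbations of the
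five-dimensional system. The ratio of the warp factors can take any value
above $\sqrt6$, and no other. No coupling has to be tuned.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Randall--Sundrum (RS) model~\cite{RS} obtains a hierarchy of scales from
two branes that bound a slice of anti-de Sitter space,
\beq
ds^2=e^{-2k|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 .
\eeq
Both tensions must be tuned against $k$, and the distance between the
branes, the radion, is left undetermined. The usual remedy is a bulk
scalar~\cite{GW}, for which linear stability is well
understood~\cite{GWstab}.

Grinstein, Nolte and Skiba (GNS)~\cite{GNS} asked whether matter on the
branes could do the same job. They found static solutions with flat branes
whose separation is fixed by the matter, subject to two tuning conditions.
They tested these against homogeneous perturbations, and found exponential
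growth for $\delta p/\delta\rho<1/3$ and oscillation for some stiffer
equations of state. As we recall below, all of their solutions have
$\rho+p<0$ on at least one brane.

Here we show that brane matter with $\rho+p>0$ can stabilize the orbifold
against every linear perturbation, and we find all the geometries for which
it can. The mechanism is as follows. The bulk is a slice $r_-\le r\le r_+$ of
the Schwarzschild--AdS metric
\beq
\label{eq:metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_K^2,\qquad
f=K+k^2r^2-\frac{\mu}{r^2},
\eeq
where $d\Sigma_K^2$ has constant curvature $K=0,\pm1$. A static brane has
$\rho+p>0$ when $\sqrt f/r$, the speed of light along the sections, increases
into the bulk. Two such branes must enclose a maximum of this speed, that is,
a photon sphere, and this requires $K=1$. A stiff fluid then holds the inner
brane in place. The outer brane needs $dp/d\rho<-1/3$. In a fluid this would
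make short sound waves grow, but in a solid the shear modulus can prevent it.

Several of these ingredients are known. Homogeneous branes move in the
metric~(\ref{eq:metric}) like particles in a potential~\cite{Kraus}, and two
branes do so independently~\cite{CHM}. Positive spatial curvature evades the
no-go theorems that the null energy condition imposes on flat
branes~\cite{CF}. Solids with negative pressure were studied in
Refs.~\cite{BS,BCCM}, and were used to support a closed four-dimensional
universe in Ref.~\cite{SHU}. The closest five-dimensional analysis is that of
Clarkson, Seahra and Maartens~\cite{CS}. They treated the tensor modes of a
single static closed brane around a black hole, and noted that $\rho+p$
changes sign at the photon sphere. The recent study of brane matter in
Ref.~\cite{KS} keeps a bulk scalar.

The difficulty lies in the inhomogeneous scalar modes, where sound, brane
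bending and bulk gravitons mix. In four dimensions such modes destabilize
self-gravitating fluid shells~\cite{shells}, and a dipole mode destabilizes
elastic membranes around a black hole~\cite{MNV}, even when the radial mode
is stable. We know of no earlier two-brane solution of Einstein gravity
without bulk fields whose radion is fixed and whose modes have all been shown
to be stable.

To state the result, call a brane medium {\it admissible} if $\rho+p>0$ and
its squared transverse and longitudinal sound speeds, $c_T^2$ and $c_L^2$,
lie in $[0,1]$. Write $c_s^2=dp/d\rho$ and $x=2\mu/r^2$, and let a subscript
$\pm$ denote the value at $r_\pm$. For static, horizon-free solutions with
admissible matter we prove three statements.
\begin{itemize}
\item[(i)] Linear stability requires $K=1$, $\mu>0$, a solid on the outer
brane, and
\beq
\label{eq:main}
f_+\,(1-3x_+)>(1-x_+)^2,\qquad 2f_-\,(x_--2)>(x_--1)^2 .
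\eeq
\item[(ii)] If the outer solid has $c_s^2\ge-2/3$ and $c_T^2\ge1/2$, then
stability under homogeneous perturbations implies stability under all scalar,
vector and tensor perturbations.
\item[(iii)] Every geometry with $K=1$ and $\mu>0$ that obeys
Eq.~(\ref{eq:main}) is a linearly stable solution for the brane Lagrangians
in Eq.~(\ref{eq:lagr}).
\end{itemize}
We make no low-energy expansion and do not neglect backreaction.

The static solutions are constructed in Sec.~\ref{sec:static}. Statements
(i)--(iii) are proved in Sec.~\ref{sec:pert}, and their consequences and
limitations are discussed in Sec.~\ref{sec:concl}.

\section{Static Solutions With Elastic Matter}
\label{sec:static}

We work on one fundamental domain of the orbifold, with signature
$(-++++)$. In the bulk $R_{AB}=-4k^2g_{AB}$. With the normalization of tension
$V$, density $\rho$ and pressure $p$ used by GNS, the junction condition at
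each brane is
\beq
\label{eq:israel}
2\left(\cK^\mu{}_\nu-\cK\,\delta^\mu_\nu\right)=S^\mu{}_\nu .
\eeq
The extrinsic curvature $\cK_{\mu\nu}$ is taken along the normal pointing out
of the domain. In the background $S^t{}_t=-\sigma$, with $\sigma=V/2+\rho$,
and $S^i{}_j=(p-V/2)\delta^i_j$.

Each brane carries an elastic medium in a homogeneous and isotropic
state~\cite{BS}. The strain $e^i{}_j$ is half the fractional change of the
rest-frame metric between neighboring particles, and its trace is $e$. The
linear response is
\beq
\label{eq:hooke}
\delta\rho=-(\rho+p)\,e,\qquad
\delta S^i{}_j=-(\rho+p)\left[c_s^2\,e\,\delta^i_j
+2c_T^2\left(e^i{}_j-\tfrac13e\,\delta^i_j\right)\right].
\eeq
The longitudinal speed is given by $c_L^2=c_s^2+\frac43c_T^2$, so admissible
matter has $c_s^2\le1$. A barotropic fluid is the case $c_T=0$.

Consider a static metric $ds^2=-n^2(y)dt^2+a^2(y)d\Sigma_K^2+dy^2$ with no
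horizon, so that $n>0$ on the whole interval. The difference of the $tt$ and
$yy$ equations shows that $n^{-1}da/dy$ is constant. If the constant is zero,
the remaining equations give $K=-1$ and $d^2n/dy^2=4k^2n$. By
Eq.~(\ref{eq:israel}), $\rho+p>0$ would then require $n$ to decrease towards
both branes, which is impossible for a convex function. So $a$ is monotonic.
Using $r=a$ as a coordinate gives Eq.~(\ref{eq:metric}), with $f>0$ on
$[r_-,r_+]$.

From now on a prime denotes $\partial/\partial r$ and a dot
$\partial/\partial t$. We set
\beq
x=\frac{2\mu}{r^2},\qquad q=K-x=f-\tfrac12rf',
\eeq
and let $\epsilon=\pm1$ on the brane at $r_\pm$. The junction conditions
become
\beq
\label{eq:static}
\sigma=\frac{6\epsilon\sqrt f}{r},\qquad
\rho+p=\frac{2\epsilon q}{r\sqrt f}.
\eeq
The GNS solutions have $K=0$ and $\mu>0$, with
$r^2\propto\cosh[2k(y-y_*)]$. They have $q<0$, and hence $\rho+p<0$ on the
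brane with the larger scale factor.

Positivity of $\rho+p$ on both branes means $x_+<K<x_-$. Since $r_-<r_+$,
this forces $\mu>0$, and therefore
\beq
\label{eq:nec}
K=1,\qquad 0<x_+<1<x_- .
\eeq
The branes lie on opposite sides of the photon sphere $x=1$. The horizon of
the metric~(\ref{eq:metric}) is at $r<r_-$ and is not part of the spacetime.

Every such geometry is a solution for the matter Lagrangians
\beq
\label{eq:lagr}
{\cal L}_+=-\alpha\sqrt{\partial_\mu\phi^I\partial^\mu\phi^I},\qquad
{\cal L}_-=-\tfrac12\,\partial_\mu\varphi\,\partial^\mu\varphi .
\eeq
Here $\phi^I$ is a unit vector in $\mathbb{R}^4$, and in the background it is
the identity map of $S^3$. In terms of the principal stretches $\lambda_i$
relative to the unit sphere, its density is
$\rho=\alpha(\sum_j\lambda_j^{-2})^{1/2}$. Its principal pressures are
$p_i=-\rho+\rho\,\lambda_i^{-2}/\sum_j\lambda_j^{-2}$. Expanding about
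$\lambda_i=r$ gives
\beq
p=-\tfrac23\rho,\qquad c_s^2=-\tfrac23,\qquad c_T^2=1,\qquad c_L^2=\tfrac23 .
\eeq
On the inner brane we take $\varphi\propto t$. This is an irrotational fluid
with $p=\rho=C/r^6$ and $c_s^2=1$, where $C$ is a constant of integration.
Equations~(\ref{eq:static}) are solved by
\begin{align}
\rho_+&=\frac{6(1-x_+)}{r_+\sqrt{f_+}},&
V_+&=\frac{6f'_+}{\sqrt{f_+}},\nonumber\\
\rho_-&=\frac{x_--1}{r_-\sqrt{f_-}},&
V_-&=-\frac{12f_-+2(x_--1)}{r_-\sqrt{f_-}} .
\label{eq:example}
\end{align}
Both media are admissible and obey the dominant energy condition. As in the
RS model, the inner brane has negative tension.

\section{Linear Perturbations}
\label{sec:pert}

We call a solution linearly stable if every smooth solution of the linearized
equations on the orbifold stays bounded for all time, in a suitable gauge.
This refers to the metric, the brane positions, and the density, stress and
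velocity of the matter. The background density is constant on each brane, so
$\delta\rho$ is gauge invariant, and its growth cannot be a coordinate
effect.

We expand in harmonics on $S^3$ and define
\beq
\label{eq:defs}
L=\ell(\ell+2),\qquad m=L-3K,\qquad H=m+3x=L-3q .
\eeq
We leave $K$ in the formulas where this allows a comparison with GNS. The
matter enters through
\beq
\label{eq:D}
\nu=c_s^2+\tfrac23,\qquad \beta=2c_T^2-1,\qquad
D_\ell=q-\frac{q^2}{f}-2x+H\nu .
\eeq
Note that $D_\ell=D_0+L\nu$.

\medskip
{\it Homogeneous modes.}
By Birkhoff's theorem the bulk can only change its value of $\mu$. In proper
time $\tau$ each brane obeys the exact equations~\cite{Kraus}
\beq
\label{eq:U}
\left(\frac{dr}{d\tau}\right)^2+U=0,\qquad
\frac{d^2r}{d\tau^2}=-\frac12U',\qquad U=f-\frac{r^2\sigma^2}{36}.
\eeq
Energy conservation gives $r\sigma'=-3(\rho+p)$, and hence
$r\sigma''=-(4+3c_s^2)\sigma'$. Let $g=\sqrt f/r$, so that $r^3gg'=-q$ and
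$r^4gg''=3q-2x-q^2/f$. At a static brane $\sigma=6\epsilon g$ and
$\sigma'=6\epsilon g'$. The squared frequency $M^2=U''/2$ is therefore given
by
\beq
\label{eq:mono}
r^2M^2=r^3g\left[rg''+(4+3c_s^2)g'\right]
=-2x-\frac{q^2}{f}-(1+3c_s^2)\,q=D_0 .
\eeq
If $D_0\le0$, then $\delta r$ and $\delta\rho$ can grow linearly or
exponentially. If $D_0>0$ they are bounded, since a change in $\mu$ or in the
amount of matter only adds a constant force. So homogeneous stability means
$D_0>0$ on both branes. For $K=0$ and $\mu>0$ this reads
$3c_s^2>2k^2r^2/f-1$, which is the threshold found by GNS.

\medskip
{\it Scalar equations.}
Let $\nabla_i$ be the derivative on the unit sphere and $\nabla^2Q=-LQ$, with
$\ell\ge1$. The metric can be brought to the form
\beq
\label{eq:gauge}
ds^2=-f(1+2\Phi Q)dt^2+\frac{2BQ}{f}\,dt\,dr+(1+2AQ)\frac{dr^2}{f}
+r^2(1+2FQ)\,d\Sigma_K^2 .
\eeq
Put $\Theta=A-rF'$. The $tt$, $tr$, $ri$ and $rr$ components of the
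linearized Einstein equations~\cite{KIS,KI} are
\begin{align}
2mF+HA+3rf\Theta'+(12f-3q)\Theta&=0,\label{eq:tt}\\
LB-6r\,(q\dot F-f\dot\Theta)&=0,\label{eq:tr}\\
\frac{r\dot B}{2f}+rf\Phi'-(f-q)A-q\Phi-2f\Theta&=0,\label{eq:ri}\\
\frac{3r\dot B}{f}-\frac{3r^2\ddot F}{f}+3rf\Phi'-3(f-q)A
-(9f-3q)\Theta-2mF-L\Phi&=0.\label{eq:rr}
\end{align}
For $\ell\ge2$ the traceless $ij$ equation adds
\beq
\label{eq:ij}
\Phi+A+F=0 .
\eeq
We define a field $u(t,r)$ by
\beq
\label{eq:u}
Lu=r^2\,(HF+3f\Theta).
\eeq
Since $(r^2H)'=2mr$, Eqs.~(\ref{eq:tt}) and~(\ref{eq:tr}) become
\beq
\label{eq:recon}
\Theta=-\frac{u'}{r},\qquad B=2r\dot F-\frac{2\dot u}{r}.
\eeq
Subtracting three times Eq.~(\ref{eq:ri}) from Eq.~(\ref{eq:rr}) then gives
\beq
\label{eq:Phi}
\frac{3\ddot u}{f}=-H\Phi-2mF-3(f-q)\Theta .
\eeq
Because $H>0$, Eqs.~(\ref{eq:u})--(\ref{eq:Phi}) express the whole metric
perturbation in terms of $u$.

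Now let a brane be displaced in $r$ by $\zeta(t)Q$, and let its particles be
displaced in angle by $\chi(t)\nabla^iQ$. The induced metric has potentials
\beq
\Phi_b=\Phi+\left(1-\frac qf\right)\frac\zeta r,\qquad F_b=F+\frac\zeta r .
\eeq
The strain is $e^i{}_j=F_bQ\,\delta^i_j+\chi\nabla^i\nabla_jQ$. Its trace is
$\theta Q$, where
\beq
\label{eq:theta}
\theta=3F_b-L\chi .
\eeq
The spatial extrinsic curvature changes by
\beq
\delta\cK^i{}_j=-\frac{\epsilon}{r\sqrt f}\left[
\left(f\Theta+\frac{q\zeta}{r}\right)Q\,\delta^i_j
+\frac\zeta r\,\nabla^i\nabla_jQ\right].
\eeq
With Eqs.~(\ref{eq:hooke}) and~(\ref{eq:static}), the $tt$ and traceless $ij$
junction conditions and the conservation of momentum on the brane read
\begin{align}
3f\Theta-H\zeta/r&=q\theta,\label{eq:J1}\\
\zeta/r&=2c_T^2\,q\chi\qquad(\ell\ge2),\label{eq:J2}\\
r^2\ddot\chi/f&=-\Phi_b+c_s^2\theta-\tfrac43c_T^2\,m\chi .\label{eq:J3}
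\end{align}
The last equation uses
$\nabla_i(\nabla^i\nabla_jQ+\frac13LQ\delta^i_j)=-\frac23m\nabla_jQ$.

\medskip
{\it The dipole and the necessary conditions.}
For $\ell=1$ we have $m=0$ and $H=3x$. The form~(\ref{eq:gauge}) is now
preserved by the gauge vector $\xi^i=\lambda\nabla^iQ$,
$\xi_a=-r^2Q\,\partial_a\lambda$, where $a=t,r$ and $\lambda(t,r)$ is
arbitrary. This shifts $u$ by $-2\mu\lambda$. We may therefore set $u=0$, and
the bulk is then unperturbed.

Equations~(\ref{eq:theta}) and~(\ref{eq:J1}) give $\zeta=rq\chi$ and
$\theta=-3x\chi$, and Eq.~(\ref{eq:J3}) becomes
\beq
\label{eq:dip}
r^2\ddot\chi/f+D_1\chi=0 .
\eeq
Any solution of this equation satisfies all the junction conditions. The $ti$
condition is $\dot\zeta=rq\dot\chi$, and the traceless one is empty. The trace
condition follows from Eq.~(\ref{eq:J3}), because the left side of
Eq.~(\ref{eq:israel}) is conserved by the Codazzi identity. Since
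$\delta\rho$ is a nonzero multiple of $\chi$, the dipole is bounded if and
only if $D_1>0$ on both branes.

One combination of the monopole and dipole frequencies does not depend on the
material. Since $H=-3q$ for $\ell=0$, $H=3x$ for $\ell=1$, and $x+q=1$,
\beq
\label{eq:sumrule}
xD_0+qD_1=1-3x-\frac{(1-x)^2}{f}.
\eeq
On the outer brane $x$ and $q$ are positive, so $D_0>0$ and $D_1>0$ imply the
first inequality in Eq.~(\ref{eq:main}). Also, by Eq.~(\ref{eq:mono}),
$D_0>0$ requires $c_s^2<-1/3$ there. No admissible fluid has this property.

On the inner brane put $z=x_--1=-q_->0$. Then
\beq
\label{eq:inner}
D_0=3z(\nu-1)-2-\frac{z^2}{f_-}\;\le\;2(z-1)-\frac{z^2}{f_-},
\eeq
where we used $c_s^2\le1$. Thus $D_0>0$ implies the second inequality in
Eq.~(\ref{eq:main}), and it also implies $\nu_->1$. Together with
Eq.~(\ref{eq:nec}) this proves statement~(i).

For the proof of statement~(ii) we assume
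\beq
\label{eq:hyp}
D_0>0\ \mbox{on both branes},\qquad \nu_+\ge0,\qquad\beta_+\ge0 .
\eeq
Then $\nu\ge0$ on both branes, so $D_\ell=D_0+L\nu>0$ for every $\ell$. In
particular the dipole is stable, and Eq.~(\ref{eq:main}) holds by the
argument just given.

\medskip
{\it The energy of the higher scalar modes.}
Let $\ell\ge2$, so that $m\ge5$. In Eq.~(\ref{eq:Phi}) substitute
$-\Phi=F+rF'+\Theta$, $HF=Lu/r^2+3fu'/r$ and $\Theta=-u'/r$. Using
$rH'=-2(H-m)$, we obtain
\beq
\label{eq:master}
\frac{\ddot u}{rH^2f}=\left(\frac{fu'}{rH^2}\right)'
-\frac{L(m-x)}{r^3H^3}\,u .
\eeq
Written for $u/(\sqrt r\,H)$, this is the master equation of Kodama and
Ishibashi~\cite{KI}.

It remains to find the boundary conditions. Equations~(\ref{eq:u}),
(\ref{eq:theta}) and~(\ref{eq:J1}) give $F_b=u/r^2+q\chi$. We take
$\eta=r^2\theta/3$ as the variable on each brane. With Eq.~(\ref{eq:J2}) we
find
\beq
\label{eq:chi}
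\chi=\frac{3(u-\eta)}{r^2H},\qquad
F=\frac{\theta+H\chi}{3}-\beta q\chi ,
\eeq
and Eq.~(\ref{eq:J1}) turns into
\beq
\label{eq:bc1}
fu'=-\frac qr\left[u+\beta(u-\eta)\right].
\eeq
Next multiply Eq.~(\ref{eq:J3}) by $H$ and eliminate $H\Phi$ with
Eq.~(\ref{eq:Phi}). The terms in $\ddot u$ cancel, leaving
\beq
-\frac{3\ddot\eta}{f}=2mF+\left(1-\frac qf\right)
\left(3f\Theta-\frac{H\zeta}{r}\right)+Hc_s^2\theta-\tfrac43c_T^2\,mH\chi .
\eeq
By Eqs.~(\ref{eq:J1}) and~(\ref{eq:chi}) the right side equals
$D_\ell\theta-\frac23\beta mL\chi$. Hence
\beq
\label{eq:bc2}
\frac{r^2\ddot\eta}{f}+D_\ell\,\eta=\frac{2mL}{3H}\,\beta\,(u-\eta).
\eeq
As a check, the total coefficient of $\eta$ tends to $Lc_L^2$ at large
$\ell$, as it should for longitudinal sound.

The scalar sector is thus a wave equation on an interval with an oscillator
at each end. It has the conserved energy
\begin{align}
E_S={}&\int_{r_-}^{r_+}\frac{dr}{rH^2}
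\left[\frac{\dot u^2}{f}+fu'^2+\frac{L(m-x)}{r^2H}\,u^2\right]\nonumber\\
&+\sum_\pm\frac{\epsilon q}{r^2H^2}\left[\frac{3H}{2mL}
\left(\frac{r^2\dot\eta^2}{f}+D_\ell\,\eta^2\right)
+u^2+\beta(u-\eta)^2\right].
\label{eq:ES}
\end{align}
Indeed, by Eq.~(\ref{eq:master}) the integral changes at the rate
$2\sum_\pm\epsilon fu'\dot u/(rH^2)$. By Eq.~(\ref{eq:bc2}) the bracket in
the second line changes at the rate $2[u+\beta(u-\eta)]\dot u$. The two
contributions cancel by Eq.~(\ref{eq:bc1}). The kinetic terms are positive
exactly when $\epsilon q>0$, that is, when $\rho+p>0$.

\medskip
{\it Positivity.}
Let $W$ be $4\mu$ times the potential part of $E_S$. With $x$ as the
coordinate, $W=W_0+W_++W_-$, where
\begin{align}
W_0&=\int_{x_+}^{x_-}dx\left[\frac{4x^2f}{H^2}\,(\partial_xu)^2
+\frac{L(m-x)}{H^3}\,u^2\right],\\
W_\pm&=\frac{2x|q|}{H^2}\left[d\,\eta^2+u^2+\beta(u-\eta)^2\right]
\Big|_{x_\pm},\qquad d=\frac{3HD_\ell}{2mL}.
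\end{align}
Two pieces can be negative. The bulk potential is negative for $x>m$, which
affects many multipoles when $x_-$ is large. The term $W_-$ is indefinite for
a fluid, which has $\beta=-1$.

We control both by completing a square, as in the $S$-deformation method of
Ref.~\cite{IK}. A single choice works for all $\ell$:
\beq
Y=\frac{4Lx^2}{H^2J},\qquad J=m+9x .
\eeq
It satisfies
\beq
\partial_xY=\frac{4Lx\,(2m^2+9mx-27x^2)}{H^3J^2}
=\frac{L(m-x)}{H^3}-\frac{L}{J^2}.
\eeq
An integration by parts therefore gives
\beq
\label{eq:square}
W_0=\int_{x_+}^{x_-}dx\left[\frac{4x^2f}{H^2}
\left(\partial_xu-\frac{Lu}{Jf}\right)^2
+\frac{L}{J^2}\left(1-\frac{4Lx^2}{H^2f}\right)u^2\right]
+Y_-u_-^2-Y_+u_+^2 .
\eeq
We estimate the integral and the two boundary terms in turn.

In the bulk, $x/H$ increases with $x$ and $f=1-x/2+2\mu k^2/x$ decreases. So
$4Lx^2/(H^2f)$ is largest at $x_-=z+1$, where $H^2=(L+3z)^2\ge12Lz$.
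Equation~(\ref{eq:main}) gives $z>1$ and $f_->z^2/[2(z-1)]$. Hence
\beq
\label{eq:bulkbound}
\frac{4Lx^2}{H^2f}<\frac{2(z+1)^2(z-1)}{3z^3}\le\frac{64}{81},
\eeq
the middle expression being largest at $z=3$.

On the outer brane $\beta\ge0$, and $(1-x)J-2Lx=(1-3x)H$. Thus
\beq
\label{eq:outerbound}
W_+-Y_+u_+^2\ge\left[\frac{2xq\,d}{H^2}\,\eta^2
+\frac{2x(1-3x)}{HJ}\,u^2\right]_{x_+}.
\eeq
Both coefficients are positive, because $D_\ell>0$ and $x_+<1/3$.

On the inner brane $D_0>0$ and $\nu>1$ give $D_\ell>L$, so that
$d-1>J/(2m)$. Since $\beta\ge-1$,
\beq
d\,\eta^2+u^2+\beta(u-\eta)^2\ge\frac{J}{2m}\,\eta^2+2u\eta .
\eeq
Completing the square in $\eta$,
\beq
\label{eq:innerbound}
W_-+Y_-u_-^2\ge\left[\frac{xzJ}{mH^2}\left(\eta+\frac{2m}{J}\,u\right)^2
+\frac{4x\,(Lx-mz)}{H^2J}\,u^2\right]_{x_-}.
\eeq
Again both coefficients are positive, because $L>m$ and $x_->z$.

Equations~(\ref{eq:square})--(\ref{eq:innerbound}) show that $E_S$ is
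positive definite for every $\ell\ge2$. More precisely, on a fixed background
they bound the integrals of $u^2$, $u'^2$ and $\dot u^2$, and the values of
$\eta_\pm^2$ and $\dot\eta_\pm^2$, by $E_S$ times a polynomial in $L$.

\medskip
{\it Vector and tensor modes.}
These modes do not bend the branes. Their bulk equations are those of
Ref.~\cite{KI}. Let $Q_i$ be transverse, with $\nabla^2Q_i=-(L-1)Q_i$. We
take $\delta g_{ai}=r^2b_aQ_i$ and $\delta g_{ij}=0$, and displace the
particles by $\xi Q^i$. In terms of $\Omega=r^5(\dot b_r-b_t')$ the bulk
equations are
\beq
\label{eq:vec}
\dot\Omega=-mr^3f\,b_r,\qquad \Omega'=-mr^3b_t/f .
\eeq
With $v=\dot\xi+b_t$, the traceless junction condition (for $\ell\ge2$) and
momentum conservation give
\beq
\label{eq:vecbc}
f\,b_r=2c_T^2\,q\,\xi/r,\qquad r^2\dot v/f=-mc_T^2\,\xi .
\eeq
For $\ell=1$ both $\Omega$ and $v$ are constant, and the mode is a stationary
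rotation. For $\ell\ge2$ consider the non-negative quantity
\beq
E_V=\int_{r_-}^{r_+}dr\left[\frac{\Omega^2}{r^5}
+mr^3\left(\frac{b_t^2}{f}+fb_r^2\right)\right]
+\sum_\pm2\epsilon q\,r^2\left[\frac{r^2v^2}{f}+mc_T^2\xi^2\right].
\eeq
Equations~(\ref{eq:vec}) imply $(r^3fb_r)'=r^3\dot b_t/f$, so the integral
changes at the rate $2m\sum_\pm\epsilon r^3fb_rb_t$. By
Eq.~(\ref{eq:vecbc}) the sum changes at the opposite rate. Thus $E_V$ is
conserved. It bounds the metric, the velocity $v$ and the shear stress, which
is proportional to $c_T^2\xi$. In a fluid $\xi$ itself may drift, but this
only describes a steady flow.

For tensor modes put $\delta g_{ij}=r^2h\,Q_{ij}$, where $Q_{ij}$ is
transverse and traceless and $\nabla^2Q_{ij}=-(L-2)Q_{ij}$. The bulk equation
and the junction condition are
\beq
r^3\ddot h/f=(r^3fh')'-Lrh,\qquad fh'=-2c_T^2\,q\,h/r .
\eeq
They conserve the positive energy
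\beq
E_T=\int_{r_-}^{r_+}dr\left[\frac{r^3\dot h^2}{f}+r^3fh'^2+Lrh^2\right]
+\sum_\pm2\epsilon q\,c_T^2\,r^2h^2 .
\eeq

\medskip
{\it Summing the modes.}
The time derivative of a solution is a solution, so the energies also bound
all time derivatives of $u$, $\Omega$ and $h$. The bulk equations then bound
all radial derivatives. The metric and brane variables are linear
combinations of these derivatives and of the boundary variables controlled by
the energies. Every constant in these steps grows at most like a power of
$\ell$, whereas the harmonic coefficients of smooth initial data fall faster
than any power. The sum over harmonics is therefore bounded uniformly in
time. This proves statement~(ii).

Finally, take a geometry that obeys Eq.~(\ref{eq:main}). It satisfies
Eq.~(\ref{eq:nec}), so it is supported by the matter of Eqs.~(\ref{eq:lagr})
and~(\ref{eq:example}). On the outer brane $\nu=0$, $\beta=1$ and
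$D_0=1-3x_+-(1-x_+)^2/f_+$. On the inner brane Eq.~(\ref{eq:inner}) is an
equality. The two conditions $D_0>0$ are thus exactly the
inequalities~(\ref{eq:main}), and Eq.~(\ref{eq:hyp}) holds. This proves
statement~(iii).

\section{Discussion and Conclusions}
\label{sec:concl}

A static, horizon-free geometry can be stabilized by admissible brane matter
if and only if $K=1$, $\mu>0$ and Eq.~(\ref{eq:main}) holds. The matter need
not be that of Eq.~(\ref{eq:lagr}). For example, a frozen isotropic network
of domain walls has $p=-2\rho/3$ and shear modulus $4\rho/15$~\cite{BCCM}.
This gives $c_T^2=4/5$, so it serves equally well on the outer brane. Both
branes do need matter. An empty brane has $q=0$ and $r^2M^2=-2x$, and this is
not positive if the other brane has $\rho+p\ge0$.

The inequalities require $x_+<1/3$ and $x_->2$. Since
$(r_+/r_-)^2=x_-/x_+$, stability demands a minimum amount of warping,
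\beq
r_+/r_->\sqrt6 .
\eeq
Conversely, fix any $0<x_+<1/3$ and $x_->2$ and increase $\mu$. Then $f_\pm$
grow without bound, and Eq.~(\ref{eq:main}) is eventually satisfied. So every
ratio above $\sqrt6$ occurs. The redshift $\sqrt{f_+/f_-}$ tends to the same
ratio in this limit. One explicit stable family is $x_+=1/4$, $x_-\ge3$ and
$k^2r_-^2\ge x_-$.

The model~(\ref{eq:lagr}) needs no relation among its couplings $k$, $V_+$,
$V_-$ and $\alpha$. The four static conditions $U_\pm=U'_\pm=0$ are equations
for the radii $r_\pm$ and the integration constants $\mu$ and $C$. Their
Jacobian is block triangular, and up to a sign its determinant is
\beq
U''_+\,\frac{\partial U_+}{\partial\mu}\;U''_-\,\frac{\partial U_-}{\partial C}
=\frac{U''_+U''_-\,\sigma_-}{18\,r_+^2r_-^4}\ne0 .
\eeq
By the implicit function theorem a stable solution survives any small change
of the four couplings. The couplings also fix, locally uniquely, the size
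$\int_{r_-}^{r_+}dr/\sqrt f$ of the fifth dimension. Exact time independence
selects particular values of $\mu$ and $C$, but an error in these is
harmless. For an adjacent open set of values the minima of $U_\pm$ are
slightly negative, and by the nonlinear equations~(\ref{eq:U}) both branes
oscillate near their static radii forever.

The energy~(\ref{eq:ES}) also applies to the horizon-free GNS solutions, with
$K=0$ and $L=m$ the squared wave number. Their outer brane has
$\epsilon q<0$, so its sound mode has negative kinetic energy at every
wavelength. This is so even in the range where the homogeneous mode
oscillates.

The stabilization cannot be made arbitrarily stiff. From
Eq.~(\ref{eq:inner}) and $x_+<1/3$, the proper frequency of the inner brane
obeys
\beq
M_-^2r_-^2<\frac23\left(\frac{r_+}{r_-}\right)^2-4
\eeq
in every stable solution with admissible matter. The bound is sharp: the
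model~(\ref{eq:lagr}) approaches it as $x_+\to1/3$ and $\mu\to\infty$. For a
hierarchy of $10^{15}$ and a curvature radius as large as the present Hubble
length it gives $M_-\lesssim10^{-18}$~eV. These static solutions are
therefore not models of our universe, and they do not replace a bulk scalar
in phenomenology.

Two questions remain open. For an outer solid with $c_s^2<-2/3$ or
$c_T^2<1/2$ we have given necessary conditions and the
energy~(\ref{eq:ES}), but not an explicit criterion. By statement~(i), such
solids cannot enlarge the set of stable geometries. Also, our results on
inhomogeneous perturbations are linear, and we make no claim about their
nonlinear evolution.

\end{document}
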